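# A short proof of arithmetic Anderson localization for even $C^2$ cosine-type potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, You and Zhao proved that a quasiperiodic Schrödinger operator with a large even $C^2$ cosine-type potential and a Diophantine frequency has Anderson localization at every Diophantine phase. We give a short proof whose only spectral input is the standard theorem on generalized eigenfunctions. At a fixed energy, we carry a lower bound for the second derivative of one determinant from each scale to the next. The proof uses no eigenvalue curves, finite-volume Green's functions or cocycles, and it works on $\mathbb Z^d$ without change.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\|t\|_{\mathbb T}=\operatorname{dist}(t,\mathbb Z)$. For $x\in\mathbb Z^d$ and $\alpha\in\mathbb R^d$, write $|x|$ for the $\ell^1$ norm and $x\alpha$ for the scalar product. A function $v\in C^2(\mathbb T,\mathbb R)$ is of *cosine type* if it has exactly two critical points, both nondegenerate. Consider the operator
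$$
(H_\theta u)(x)=\sum_{|y-x|=1}u(y)+\lambda v(\theta+x\alpha)u(x)
$$
on $\ell^2(\mathbb Z^d)$, and the arithmetic conditions
$$
\|k\alpha\|_{\mathbb T}\ge\kappa e^{-|k|^{1/3}}\quad\text{for all }k\in\mathbb Z^d\setminus\{0\},\tag{A}
$$
$$
\|2\theta+k\alpha\|_{\mathbb T}\ge\gamma e^{-|k|^{1/3}}\quad\text{for all }k\in\mathbb Z^d.\tag{B}
$$

**Theorem.** *Let $v$ be even and of cosine type, and let $\alpha$ satisfy (A) with some $\kappa>0$. There is $\lambda_0=\lambda_0(v,\kappa,d)>0$ with the following property. If $\lambda>\lambda_0$ and $\theta$ satisfies (B) with some $\gamma>0$, then $H_\theta$ has pure point spectrum, and every eigenfunction $u$ satisfies*
$$
|u(x)|\le C_u\,(\lambda_0/\lambda)^{|x|}.
$$

Take $d=1$. Every Diophantine $\alpha$ satisfies (A), and every phase in
$$
\Theta=\bigcup_{\gamma>0,\ \tau>1}\{\theta:\ \|2\theta+k\alpha\|_{\mathbb T}>\gamma(1+|k|)^{-\tau}\text{ for all }k\in\mathbb Z\}
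$$
satisfies (B). The threshold $\lambda_0$ does not depend on the phase. The theorem therefore contains the main theorem of Ge, You and Zhao [GYZ, Theorem 1.1]. It also sharpens their decay rate $(1-\varepsilon)\log\lambda$ at these phases to $\log\lambda-\log\lambda_0$.

### Earlier results and proofs

Localization for almost every phase is due to Sinai [Si] and, for even $v$, to Fröhlich, Spencer and Wittwer [FSW]. Schlag [Sc] gives an exposition of [FSW]. For later treatments without evenness, see [FV, CSZ3]. Jitomirskaya [J] proved arithmetic localization for the almost Mathieu operator throughout the supercritical regime.

For even $C^2$ potentials, I know of two earlier routes to an arithmetic statement.

* The proof in [GYZ] starts from the cocycle induction of Wang and Zhang [WZ1, WZ2]. It constructs eigenfunctions and then proves their completeness by a continuity argument in the phase.
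* The multiscale argument of [FSW] also gives an arithmetic set of phases, as pointed out in [CSZ3]. Cao, Shi and Zhang [CSZ2] extended it to $\mathbb Z^d$, and obtained dynamical localization and regularity of the density of states as well. This route needs Green's function estimates on nested symmetric boxes, first and second variations of eigenvalues, and either a lower bound on eigenvalue splitting or an analysis of level crossings.

### What is new

The contribution is the proof, which needs none of those ingredients. It rests on three simplifications.

1. **A double resonance is handled by the product rule.** We follow a real determinant $f$ with $|f''|\ge\delta$. If $f$ nearly vanishes at two points $a$ and $a+h$ that resonate under the rotation, the new determinant is essentially $f(t)f(t+h)$. Its second derivative near $a$ is dominated by $2f'(a)f'(a+h)$, so the same hypothesis holds at the next scale.
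2. **Approximate solutions replace boxes.** We invert the operator approximately, one column at a time. The supports of the columns may overlap arbitrarily, so there is no geometry to arrange.
3. **Evenness is absent from the induction.** It is used once, to show that an intrinsically defined set of phases is symmetric. A weighted maximum principle then gives exponential decay.

Several ideas come from earlier work. Following a determinant at fixed energy is due to Bourgain [Bo]. It was developed by Cao, Shi and Zhang [CSZ1, CSZ4], and I take from [CSZ1] the idea of letting the resonant core double at each resonance. These works need analyticity, through Weierstrass preparation or Rouché's theorem. Transversality estimates for products appear in Eliasson [E2], and the alternative between finitely and infinitely many resonances is familiar from [E1]. The role of the reflection $\theta\mapsto-\theta$ goes back to [FSW]. Studying a solution from its local maxima is in the spirit of [JL].

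We quote one result (see [Be], or [K, Section 7]).

**Schnol–Berezanskii theorem.** *Let $H$ be a Schrödinger operator on $\ell^2(\mathbb Z^d)$ with a bounded real potential. For almost every $E$ with respect to its spectral measure, $Hu=Eu$ has a nonzero polynomially bounded solution.*

## 2. Notation and two lemmas

In Sections 2 and 3, $v$ need not be even. By moving a constant factor from $v$ to $\lambda$, we may assume that $|v|,|v'|,|v''|\le1/8$.

For $0<\delta<1$ put
$$
\ell=\log(1/\delta),\qquad N=\ell^2 .
$$
Fix $\delta_0=\delta_0(v,\kappa)>0$ so small that the finitely many numerical inequalities used below hold for all $0<\delta\le\delta_0$. In particular, (A) gives
$$
\|k\alpha\|_{\mathbb T}\ge\delta^{1/3}\qquad\text{for }0<|k|\le4N.\tag{1}
$$
Set $\lambda_0=6d\,\delta_0^{-50}$, fix $\lambda>\lambda_0$, and put
$$
s_*=\log(\lambda/\lambda_0)>0,\qquad s_0=s_*+1 .
$$
Then $2d\,e^{s_0}/\lambda\le\delta_0^{50}$.

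Fix a real $E$ with $|E|\le\lambda/4$. This range contains the spectrum. Put
$$
V=v-E/\lambda,\qquad L(t)=\lambda^{-1}(H_t-E)\quad(t\in\mathbb R).
$$
The matrix $L(t)$ is symmetric, is $1$-periodic in $t$, and is *covariant*:
$$
L(t+k\alpha)(x,y)=L(t)(x+k,y+k).
$$

**Norms.** Rows and columns of all matrices are indexed by subsets of $\mathbb Z^d$. A vector is regarded as a single column with index $0$. We write $A_X$ for the matrix formed by the **rows** of $A$ with index in $X$.

A *family* is a matrix whose entries are real $C^2$ functions of $t\in\mathbb R$, not necessarily periodic. Apart from $L$, families have only finitely many entries that are not identically zero. For a scalar function put $[\varphi]=|\varphi|+|\varphi'|+\frac12|\varphi''|$. For $0\le s\le s_0$ put
$$
\|A\|_s=\sup_y\sum_x|A(x,y)|e^{s|x-y|},\qquad
[A]_s=\sup_y\sum_x[A(x,y)]e^{s|x-y|}.
$$
For families, these quantities are functions of $t$. All three are submultiplicative, and our normalization gives $[L]_s\le1$.

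**Lemma 1.** *Let $K$ be finite, and let $S,T$ be families of $K\times K$ matrices. At every point where $[S]_s,[T]_s\le1$,*
$$
[\det S]\le1,\qquad[\det S-\det T]\le|K|\,[S-T]_s,\qquad\|S^{-1}\|_s\le\frac{|K|}{|\det S|},
$$
*the last provided that $\det S\neq0$.*

*Proof.* Expansion over permutations gives $[\det A]\le\prod_y\sum_x[A(x,y)]$ for any square family $A$. This proves the first bound. The second follows by replacing the columns of $S$ with those of $T$ one at a time.

For the third, fix $y\in K$ and let $D=\operatorname{diag}(e^{s|x-y|})_{x\in K}$. By the triangle inequality, the columns of $DSD^{-1}$ have $\ell^1$ norm at most $1$, so its cofactors have modulus at most $1$. Cramer's rule gives $e^{s|x-y|}|S^{-1}(x,y)|\le1/|\det S|$. Now sum over $x$. ∎

Let $\mathbf e_x$ be the standard basis vectors. Call a phase $t$ **$(s,r)$-regular** if there is a finitely supported real vector $g$ with
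$$
\|g\|_s\le1/r,\qquad\|L(t)g-\mathbf e_0\|_s\le\tfrac12 .
$$
This property depends only on $t$ modulo $1$, and it persists when $s$ or $r$ decreases.

Let $X\subset\mathbb Z^d$ be finite. By covariance, all the phases $t+y\alpha$, $y\in X$, are $(s,r)$-regular if and only if some finitely supported $\mathbb Z^d\times X$ matrix $G$ satisfies
$$
\|G\|_s\le1/r,\qquad\|L(t)G-J\|_s\le\tfrac12,\tag{2}
$$
where $J$ has columns $\mathbf e_y$, $y\in X$.

Write $U(Z,r)$ for the open $r$-neighbourhood of a set $Z\subset\mathbb R$.

**Lemma 2.** *Let $Z\subset\mathbb R$ be bounded, let $\Lambda\subset\mathbb Z^d$ be finite, and let $0<r\le1$. Suppose that $z+x\alpha$ is $(s,r)$-regular for all $z\in Z$ and $x\in\Lambda$. Then there is a family $\Gamma$ of $\mathbb Z^d\times\Lambda$ matrices, with compact $t$-support in $U(Z,2r)$, such that*
$$
[\Gamma]_s\le Cr^{-3}\ \text{ on }\mathbb R,\qquad(L\Gamma)_\Lambda=I\ \text{ on }U(Z,r).
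$$
*Here $C$ is an absolute constant.*

*Proof.* For $z\in Z$ choose $G_z$ satisfying (2) with $t=z$ and $X=\Lambda$. Put $A(t)=(L(t)G_z)_\Lambda$. For $|t-z|\le2r$, the bounds on $v'$ and $v''$ give
$$
\|A-I\|_s\le\tfrac12+\tfrac14,\qquad\|A'\|_s,\ \|A''\|_s\le1/r .
$$
Hence $\|A^{-1}\|_s\le4$. On this interval, $\Gamma_z=G_zA^{-1}$ satisfies $(L\Gamma_z)_\Lambda=I$. Differentiating the inverse gives $\|\Gamma_z^{(i)}\|_s=O(r^{-1-i})$ for $i=0,1,2$.

Take a smooth partition of unity $\chi_j(t)=\chi(2t/r-j)$, $j\in\mathbb Z$, where $\chi$ is a fixed function supported in $[-1,1]$. Keep the finitely many $j$ for which $\operatorname{supp}\chi_j$ meets $U(Z,r)$. For each of them choose $z_j\in Z$ with $\operatorname{supp}\chi_j\subset(z_j-2r,z_j+2r)$. Each point lies in at most three supports, and $\chi_j^{(i)}=O(r^{-i})$. So $\Gamma=\sum_j\chi_j\Gamma_{z_j}$ has the required properties. ∎

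## 3. The induction

Consider a triple $(K,Z,\Psi)$ consisting of a finite nonempty set $K\subset\mathbb Z^d$, a bounded and possibly empty set $Z\subset\mathbb R$, and a family $\Psi$ of $\mathbb Z^d\times K$ matrices. Associate with it
$$
S=(L\Psi)_K,\qquad R=(L\Psi)_{\mathbb Z^d\setminus K},\qquad f=\det S .
$$
Thus the columns of $\Psi$ solve $L\psi=0$ outside $K$, up to the error $R$.

The set $Z+K\alpha=\{z+y\alpha:z\in Z,\ y\in K\}$ is always taken modulo $1$. A **return** of $Z$ is a vector $k\in\mathbb Z^d\setminus\{0\}$ such that $b-a\equiv k\alpha\pmod1$ for some $a,b\in Z$.

**Definition.** The triple is a **$(\delta,s)$-model** if the following hold.

* **(M1)** $|K|\le1/\delta$, $\operatorname{diam}K\le N$, and $[\Psi]_s\le1-\delta$ on $\mathbb R$.
* **(M2)** $[R]_s\le\delta^{50}$ on $U(Z,\delta^5)$.
* **(M3)** $|f''|\ge\delta$ on the convex hull of $Z$.
* **(M4)** Every phase outside $Z+K\alpha$ is $(s,\delta^5)$-regular.
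* **(M5)** $Z$ has no return with $|k|\le\operatorname{diam}K$.

In any model, $[S]_s\le1$ on $\mathbb R$, and so $[f]\le1$ on $\mathbb R$ by Lemma 1.

**Lemma 3.** *There is a $(\delta_0,s_0)$-model.*

*Proof.* Let $m=\min v$, $M=\max v$ and $c=(M-m)/4$. Suppose first that $E/\lambda\le(m+M)/2$. Choose $t_0$ with $v(t_0)=M$, and set
$$
Z=\{t\in[t_0,t_0+1]:v(t)\le M-c\}.
$$
This is a compact interval, and the only critical point of $v$ in it is the nondegenerate minimum. Hence $v''+\beta(v')^2>0$ on $Z$ for some large $\beta=\beta(v)>0$. Take
$$
K=\{0\},\qquad\Psi=c_1\frac{e^{\beta V}-1}{V}\,\mathbf e_0 .
$$
The quotient is an entire function of $V$, and $|V|\le3/8$. So we can choose $c_1=c_1(v)>0$ such that $[\Psi]_{s_0}\le1/2$.

Conditions (M1) and (M5) are clear, and (M2) follows from $2d\,e^{s_0}/\lambda\le\delta_0^{50}$. We have $f=c_1(e^{\beta V}-1)$, so
$$
f''=c_1\beta e^{\beta V}\bigl(v''+\beta(v')^2\bigr).
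$$
On $Z$ this has a positive lower bound depending only on $v$, which gives (M3). Outside $Z+\mathbb Z$ we have $|V|\ge c$, and $g=\mathbf e_0/V(t)$ gives (M4).

If $E/\lambda>(m+M)/2$, choose $t_0$ with $v(t_0)=m$, define $Z$ by $v\ge m+c$, and take $\beta$ large and negative. The rest is unchanged. ∎

**Proposition 4.** *Let $(K,Z,\Psi)$ be a $(\delta,s)$-model, where $\delta\le\delta_0$ and $s_+:=s-150/\ell\ge0$. Then there is a $(\delta^3,s_+)$-model $(K_+,Z_+,\Psi_+)$ for which one of the following holds:*

* **(i)** *$K_+=K$, and $Z_+$ is covered by two intervals of length $2\delta^6$;*
* **(ii)** *$Z_+$ is a single interval of length $2\delta^6$.*

*Proof.*

**Step 1: shrink $Z$.** Let $Y=\{t\in Z:|f(t)|\le\delta^{14}\}$. At a point of $Z\setminus Y$, Lemma 1 gives $\|S^{-1}\|_s\le\delta^{-15}$. There $G=\Psi S^{-1}$ satisfies
$$
\|G\|_s\le\delta^{-15},\qquad\|LG-J\|_s=\|RS^{-1}\|_s\le\delta^{35}.
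$$
By (2) and (M4),
$$
\text{every phase outside }Y+K\alpha\text{ is }(s,\delta^{15})\text{-regular}.\tag{3}
$$
Moreover,
$$
\text{among any three points of }Y\text{, two are less than }\delta^6\text{ apart}.\tag{4}
$$
Otherwise the second divided difference of $f$ at the three points would have modulus at most $2\delta^{14}/\delta^{12}=2\delta^2$. It equals $f''(\xi)/2$ for some $\xi$ between them, contradicting (M3). By (4), $Y$ is covered by two intervals of length $2\delta^6$.

**Step 2: remove short returns.** We construct a triple $(K_+,Z_+,\Phi)$, with associated $\tilde S,\tilde R,\tilde f$, that satisfies (i) or (ii) and has these properties.

* **(a)** $|K_+|\le2/\delta$, $\operatorname{diam}K_+\le3N$, and $[\Phi]_s\le1-\delta$ on $\mathbb R$.
* **(b)** $[\tilde R]_s\le\delta^{50}$ on $U(Z_+,\delta^6)$.
* **(c)** $|\tilde f''|\ge2\delta^3$ on the convex hull of $Z_+$.
* **(d)** Every phase outside $Z_++K_+\alpha$ is $(s,\delta^{15})$-regular.
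* **(e)** $Z_+$ has no return with $|k|\le N+\operatorname{diam}K_+$.

If $Y$ has no return with $|k|\le2N$, then $(K,Y,\Psi)$ has all these properties, and (i) holds.

Otherwise choose $a,b\in Y$ and $0<|k|\le2N$ with $h:=b-a\equiv k\alpha\pmod1$. By (1), $|h|\ge\delta^{1/3}$. By (M5), $|k|>\operatorname{diam}K$, so $K$ and $K+k$ are disjoint. Put
$$
K_+=K\cup(K+k),\qquad Z_+=[a-\delta^6,a+\delta^6].
$$
For $x\in\mathbb Z^d$ and $y\in K$, define
$$
\Phi(t)(x,y)=\Psi(t)(x,y),\qquad\Phi(t)(x+k,y+k)=\Psi(t+h)(x,y).\tag{5}
$$
Then (ii) and (a) are immediate. Property (e) follows from (1), since $2\delta^6<\delta^{1/3}$. By (4), $Y\subset Z_+\cup(Z_++h)$. Hence $Y+K\alpha\subset Z_++K_+\alpha$, and (3) gives (d).

By covariance, $L\Phi$ is obtained from $L\Psi$ by the same formulas (5). So the two diagonal blocks of $\tilde S(t)$ are $S(t)$ and $S(t+h)$. In each column of $L\Phi$, the entries outside these blocks form a column of $R(t)$ or a translated column of $R(t+h)$. If $t\in U(Z_+,\delta^6)$, then both $t$ and $t+h$ lie in $U(Z,\delta^5)$. Thus (M2) gives (b), and it also bounds the off-diagonal blocks of $\tilde S$ by $\delta^{50}$. By Lemma 1,
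$$
[\tilde f-f(\cdot)f(\cdot+h)]\le2\delta^{49}\quad\text{on }Z_+ .\tag{6}
$$

It remains to prove (c). Taylor's formula between $a$ and $b$, together with (M3), gives
$$
|f'(a)|,\ |f'(b)|\ \ge\ \frac{\delta|h|}{2}-\frac{2\delta^{14}}{|h|}\ \ge\ \tfrac12\delta^{4/3}-2\delta^{13}.
$$
Recall that $|f'|\le1$ and $|f''|\le2$ everywhere. Within distance $\delta^6$ of $a$ or $b$ we therefore have
$$
|f|\le2\delta^6,\qquad|f'|\ge\tfrac13\delta^{4/3}.
$$
For $t\in Z_+$, the product rule and (6) now give
$$
|\tilde f''(t)|\ \ge\ 2|f'(t)f'(t+h)|-8\delta^6-4\delta^{49}\ \ge\ \tfrac29\delta^{8/3}-9\delta^6\ \ge\ 2\delta^3 .
$$

**Step 3: reduce the error.** Let $\Lambda=\{x:0<\operatorname{dist}(x,K_+)\le N\}$, and take $z\in Z_+$ and $x\in\Lambda$. If $z+x\alpha\equiv z'+y\alpha$ with $z'\in Z_+$ and $y\in K_+$, then $x-y$ is a return of $Z_+$ forbidden by (e). So $z+x\alpha$ is $(s,\delta^{15})$-regular, by (d).

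Apply Lemma 2 to $Z_+$ and $\Lambda$ with $r=\delta^{15}$, and set
$$
\Psi_+=\Phi-\Gamma\tilde R_\Lambda .
$$
Let $R_+$ and $f_+$ be associated with $(K_+,Z_+,\Psi_+)$. The bound (b) holds on the support of $\Gamma$, so
$$
[\Psi_+-\Phi]_s\le C\delta^{-45}\delta^{50}=C\delta^5\quad\text{on }\mathbb R .\tag{7}
$$

We check the five conditions for $(\delta^3,s_+)$. Note that $N$ is now replaced by $9N$.

Condition (M1) follows from (a) and (7), since $[\Psi_+]_s\le1-\delta+C\delta^5\le1-\delta^3$. Conditions (M4) and (M5) follow from (d) and (e). By Lemma 1 and (7), $|f_+''-\tilde f''|\le4C\delta^4\le\delta^3$, so (c) gives (M3).

Finally, on the open set $U(Z_+,\delta^{15})$ we have
$$
(L\Psi_+)_\Lambda=\tilde R_\Lambda-(L\Gamma)_\Lambda\tilde R_\Lambda=0 .
$$
So every entry $R_+(x,y)$ with $|x-y|\le N$ vanishes identically on this set, and there
$$
[R_+]_{s_+}\le e^{-(s-s_+)N}[L\Psi_+]_s\le e^{-150\ell}=(\delta^3)^{50}.
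$$
This is (M2). ∎

Now put
$$
\delta_{n+1}=\delta_n^3,\qquad\ell_n=\log(1/\delta_n)=3^n\ell_0,\qquad s_{n+1}=s_n-150/\ell_n .
$$
Since $\sum_n150/\ell_n=225/\ell_0\le1$, we have $s_n\ge s_*$ for all $n$. Lemma 3 and Proposition 4 therefore give a $(\delta_n,s_n)$-model $(K_n,Z_n,\Psi_n)$ for every $n\ge0$.

## 4. Proof of the theorem

Let $P\subset\mathbb T$ be the set of phases $t$ for which $L(t)w=0$ has a solution with
$$
w(0)=1,\qquad|w(x)|\le e^{s_*|x|}\quad\text{for all }x.
$$

**The models cover $P$.** Let $t\in P$, with solution $w$. Since $L(t)$ is symmetric, every finitely supported $g$ satisfies
$$
1=\sum_x\bigl(\mathbf e_0-L(t)g\bigr)(x)\,w(x)\le\|\mathbf e_0-L(t)g\|_{s_*}.
$$
Thus $t$ is not $(s_*,r)$-regular for any $r$. By (M4),
$$
P\subset Z_n+K_n\alpha\qquad\text{for every }n.\tag{8}
$$

**The orbit of $\theta$ meets $P$ finitely often.** Let $\theta$ satisfy (B), and put
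$$
X=\{y\in\mathbb Z^d:\theta+y\alpha\in P\}.
$$

Suppose first that alternative (i) holds at all sufficiently late steps. Then $K_n$ is eventually a fixed set $K$. By (8), $P$ can be covered by $2|K|$ arbitrarily short arcs, so it is finite. The map $y\mapsto\theta+y\alpha\in\mathbb T$ is injective by (A), so $X$ is finite.

Otherwise, $Z_{n+1}$ is an interval of length $2\delta_n^6$ for infinitely many $n$. Since $v$ is even, the reflection $w(x)\mapsto w(-x)$ shows that $P=-P$. If $y\in X$, then by (8) both $\theta+y\alpha$ and its negative lie in $Z_{n+1}+K_{n+1}\alpha$. Subtracting, we find for each such $n$ a vector $k$ with
$$
\|2\theta+k\alpha\|_{\mathbb T}\le2e^{-6\ell_n},\qquad|k|\le2|y|+9\ell_n^2 .
$$
For large $n$ this contradicts (B). So in this case $X$ is empty.

**Solutions decay away from $X$.** Let $u\ne0$ solve $H_\theta u=Eu$, and suppose that $u(x)=o(e^{s_*|x|})$. Fix $x$. The function $y\mapsto e^{-s_*|x-y|}|u(y)|$ tends to $0$ at infinity, so it attains a positive maximum at some $y$. By the triangle inequality,
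$$
|u(y+j)|\le e^{s_*|j|}|u(y)|\qquad\text{for all }j\in\mathbb Z^d .
$$
By covariance, the solution $w=u(y+\cdot)/u(y)$ shows that $y\in X$. Comparing the maximum with the value at $x$, we obtain
$$
|u(x)|\le\max_{y\in X}e^{-s_*|x-y|}|u(y)|\le C_ue^{-s_*|x|}=C_u(\lambda_0/\lambda)^{|x|},
$$
where $C_u<\infty$ because $X$ is finite.

The constant $\lambda_0$ does not depend on $E$. Hence, at every energy in the spectrum, every polynomially bounded solution obeys this bound. In particular, every eigenfunction does. By the Schnol–Berezanskii theorem, the spectral measure of $H_\theta$ is carried by the set of its eigenvalues, which is countable. The spectrum is therefore pure point. ∎

## 5. Positivity of the Lyapunov exponent

The same argument reproves the uniform positivity theorem of Wang and Zhang [WZ1].

**Corollary.** *Let $d=1$, let $v$ be of cosine type but not necessarily even, and assume (A). For $\lambda>\lambda_0$, the Lyapunov exponent is at least $\log(\lambda/\lambda_0)$ at every real energy.*

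*Proof.* If $|E|\le\lambda/4$, then (8), (M1) and Proposition 4 show that $P$ has outer measure at most $4\delta_n^6|K_{n+1}|\le4\delta_n^3$ for every $n$. If $|E|>\lambda/4$, then $|V|\ge1/8$, and $g=\mathbf e_0/V(t)$ shows that $P$ is empty. In both cases $X$ is empty for almost every $\theta$.

Suppose that the Lyapunov exponent at $E$ is less than $s_*$. By the Furstenberg–Kesten theorem, it equals the exponential growth rate of the transfer matrices in both directions for almost every $\theta$. At such a phase every solution is $o(e^{s_*|x|})$. The maximum argument of Section 4 then produces a point of $X$, a contradiction. ∎

## References

[Be] Yu. M. Berezanskii, *Expansions in Eigenfunctions of Selfadjoint Operators*, American Mathematical Society, 1968.

[Bo] J. Bourgain, Hölder regularity of integrated density of states for the almost Mathieu operator in a perturbative regime, *Lett. Math. Phys.* 51 (2000), 83–118.

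[CSZ1] H. Cao, Y. Shi, Z. Zhang, Quantitative Green's function estimates for lattice quasi-periodic Schrödinger operators, arXiv:2209.03808.

[CSZ2] H. Cao, Y. Shi, Z. Zhang, Localization and regularity of the integrated density of states for Schrödinger operators on $\mathbb Z^d$ with $C^2$-cosine like quasi-periodic potential, arXiv:2303.01071.

[CSZ3] H. Cao, Y. Shi, Z. Zhang, On the spectrum of quasi-periodic Schrödinger operators on $\mathbb Z^d$ with $C^2$-cosine type potentials, arXiv:2310.07407.

[CSZ4] H. Cao, Y. Shi, Z. Zhang, Anderson localization and Hölder continuity of the integrated density of states for analytic quasiperiodic Schrödinger operators, arXiv:2603.07180.

[E1] L. H. Eliasson, Floquet solutions for the 1-dimensional quasi-periodic Schrödinger equation, *Comm. Math. Phys.* 146 (1992), 447–482.

[E2] L. H. Eliasson, Discrete one-dimensional quasi-periodic Schrödinger operators with pure point spectrum, *Acta Math.* 179 (1997), 153–196.

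[FSW] J. Fröhlich, T. Spencer, P. Wittwer, Localization for a class of one dimensional quasi-periodic Schrödinger operators, *Comm. Math. Phys.* 132 (1990), 5–25.

[FV] Y. Forman, T. VandenBoom, Localization and Cantor spectrum for quasiperiodic discrete Schrödinger operators with asymmetric, smooth, cosine-like sampling functions, arXiv:2107.05461.

[GYZ] L. Ge, J. You, X. Zhao, Arithmetic version of Anderson localization for quasiperiodic Schrödinger operators with even cosine type potentials, arXiv:2107.08547.

[J] S. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, *Ann. of Math.* 150 (1999), 1159–1175.

[JL] S. Jitomirskaya, W. Liu, Universal hierarchical structure of quasiperiodic eigenfunctions, *Ann. of Math.* 187 (2018), 721–776.

[K] W. Kirsch, An invitation to random Schrödinger operators, arXiv:0709.3707.

[Sc] W. Schlag, An introduction to multiscale techniques in the theory of Anderson localization. Part I, arXiv:2104.14248.

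[Si] Ya. G. Sinai, Anderson localization for one-dimensional difference Schrödinger operator with quasiperiodic potential, *J. Stat. Phys.* 46 (1987), 861–909.

[WZ1] Y. Wang, Z. Zhang, Uniform positivity and continuity of Lyapunov exponents for a class of $C^2$ quasiperiodic Schrödinger cocycles, *J. Funct. Anal.* 268 (2015), 2525–2585.

[WZ2] Y. Wang, Z. Zhang, Cantor spectrum for a class of $C^2$ quasiperiodic Schrödinger operators, *Int. Math. Res. Not.* (2017), no. 8, 2300–2336.
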